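# Relative amenability via open subgroups: a short proof of Wesolek's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr Y$ be the class of locally compact groups built from compact, discrete and connected groups by extensions and directed unions of open subgroups. Wesolek proved that $\mathscr Y$ is closed under closed subgroups and Hausdorff quotients, and that relatively amenable closed subgroups of groups in $\mathscr Y$ are amenable. We give a short proof. One elementary lemma shows that, starting from almost connected groups, extensions with *open* kernel suffice to build $\mathscr Y$. Each of the three assertions then takes a few lines.

## 1. Introduction

Groups are locally compact and Hausdorff, with no countability assumption. A closed subgroup $H\le G$ is *relatively amenable* if it fixes a point in every non-empty convex compact $G$-space. Here a convex compact $G$-space is a convex compact subset of a locally convex space with a continuous affine $G$-action. Caprace and Monod [2] introduced the class $\mathscr X$ of groups in which every relatively amenable closed subgroup is amenable. They asked whether $\mathscr X$ is closed under extensions.

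Let $\mathscr Y$ be the smallest class that contains all compact, discrete and connected groups and is closed under extensions and under directed unions of open subgroups.

**Theorem 1** (Wesolek [7]).

1. $\mathscr Y\subseteq\mathscr X$.
2. $\mathscr Y$ is closed under quotients by closed normal subgroups.
3. $\mathscr Y$ is closed under taking closed subgroups.

### The known proof

The only earlier proof I know is that of [7]. It passes from the second countable elementary groups $\mathscr E$, through two auxiliary classes $\mathscr E^*$ and $\mathscr Y^*$, to $\mathscr Y$. It relies on:

- Wesolek's theorems [6] that $\mathscr E$ is stable under extensions, continuous injections, quotients and dense normal embeddings;
- his decomposition rank [6], and the lemma of Reid and Wesolek [5, Lemma 3.8] that a non-trivial closed cocompact normal subgroup of an elementary group has the same rank as the group;
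- the theorem of Caprace and Monod on residually discrete groups [1, Corollary 4.1];
- the Kakutani–Kodaira theorem;
- the stability properties of $\mathscr X$ in [2, Theorem 2], and the further extension lemma [2, Lemma 13].

There are two sources of difficulty. Extension stability of $\mathscr X$ is not available. Also, the image of a closed normal subgroup in a quotient need not be closed. Both disappear for *open* normal subgroups.

### What is new

A group $G$ is *almost connected* if $G/G^\circ$ is compact, where $G^\circ$ is the identity component. Let $\mathscr Z$ be the smallest class satisfying the following rules.

- **(A)** It contains every almost connected group.
- **(N)** It contains every group that has an open normal subgroup in the class.
- **(U)** It contains every group that is a directed union of open subgroups in the class.

**Theorem 2.** $\mathscr Y=\mathscr Z$.

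The contribution of this note is Theorem 2, its direct proof, and the deduction of Theorem 1 from it. The proof of Theorem 2 uses only van Dantzig's theorem. Of the results listed above, Theorem 1 then needs only the fact that $\mathscr X$ satisfies (A), (N) and (U). This is part of [2, Theorem 2], and the appendix reproves it.

The nearest antecedents of Theorem 2 are [5, Lemma 3.8] and [6, Lemma 4.16]. Combined with the theory of the decomposition rank, they imply its second countable, totally disconnected case. Here the order is reversed: the description comes first and the permanence properties follow. The compactness arguments in Lemma 3 are familiar from the totally disconnected theory; compare [1, 6].

### Classical facts used

- **Van Dantzig's theorem** [3, (7.7)]. Every totally disconnected locally compact group has a compact open subgroup. Applied to $G/G^\circ$, it shows that every $G$ has an almost connected open subgroup.
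- **The Gleason–Yamabe theorem** [4, Theorem 4.6]. An almost connected group has a compact normal subgroup with Lie quotient.
- **Cartan's theorem.** A closed subgroup of a Lie group is a Lie group.

The proof in [7] also uses these facts.

## 2. Proof of Theorem 2

A group $G$ is almost connected exactly when $G=DG^\circ$ for some compact set $D$. Every open subgroup of $G$ has identity component $G^\circ$. Hence:

- an open subgroup of an almost connected group is almost connected and has finite index;
- a group with an almost connected open subgroup of finite index is almost connected;
- a quotient of an almost connected group is almost connected.

Rules (N) and (U) involve only open subgroups of the group being built. This gives the following principle.

**Induction on open subgroups.** Let $G\in\mathscr Z$, and consider a property of open subgroups $B\le G$. Suppose that it holds for $B$ whenever

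- (A) $B$ is almost connected, or
- (N) it holds for an open normal subgroup of $B$, or
- (U) $B$ is a directed union of open subgroups for which it holds.

Then it holds for $G$.

Indeed, consider the groups $X$ such that every open subgroup of $G$ isomorphic to $X$ has the property. They form a class satisfying the three rules, so this class contains $\mathscr Z$.

**Lemma 3.** *Let $N\in\mathscr Z$ be a closed normal subgroup of $G$. Then $NU\in\mathscr Z$ for every almost connected open subgroup $U\le G$.*

*Proof.* We prove the following statement by induction on open subgroups $B\le N$. The lemma is the case $A=B=N$.

> $(*_B)$ If $A$ is an open subgroup of $B$, and $U$ is an almost connected open subgroup of $G$ normalizing $A$, then $AU\in\mathscr Z$.

First, *$G^\circ$ normalizes every open subgroup $W$ of $N$.* Indeed, for $w\in W$ the set $\{gwg^{-1}:g\in G^\circ\}$ is a connected subset of $N$. It meets the open and closed subset $W$, so it lies in $W$.

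Given $A$ and $U$, write $U=DG^\circ=G^\circ D$ with $D\subseteq U$ compact and $1\in D$.

Next, *it suffices to prove $(*_B)$ for compactly generated $A$.* For a compact identity neighbourhood $C$ in $A$, put
$$A_C=\langle dcd^{-1}: d\in D,\ c\in C\rangle .$$
This is a compactly generated open subgroup of $A$. Since $G^\circ$ normalizes it, it equals $\langle ucu^{-1}:u\in U,\ c\in C\rangle$, and so $U$ normalizes it. The group $AU$ is the directed union of the open subgroups $A_CU$, so rule (U) gives the reduction.

Assume now that $A$ is compactly generated.

*Case (A): $B$ is almost connected.* Then so is $A$, and $[AU:U]=[A:A\cap U]$ is finite. Thus $AU$ is almost connected.

*Case (U): $B$ is a directed union of open subgroups $B_i$ satisfying $(*_{B_i})$.* A compact generating set of $A$ lies in some $B_i$. Then $A\le B_i$, and $(*_{B_i})$ applies.

*Case (N): $B$ has an open normal subgroup $M$ satisfying $(*_M)$.* Put
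$$L=\bigcap_{u\in U}u(A\cap M)u^{-1}=\bigcap_{d\in D}d(A\cap M)d^{-1}.$$
The two expressions agree because $G^\circ$ normalizes $A\cap M$. Each term is normal in $A$, so the first expression shows that $L$ is normal in $AU$. The second shows that $L$ is open in $A$: since $D$ is compact, every $a\in A$ close enough to $1$ satisfies $d^{-1}ad\in A\cap M$ for all $d\in D$.

Thus $A/L$ is a finitely generated discrete group, on which $U$ acts continuously by conjugation. Let $V$ be the kernel of this action. It is the intersection of the stabilizers of finitely many generators, so it is an open normal subgroup of $U$. In particular, $V$ is almost connected and open in $G$.

Since $L$ is open in $M$ and normalized by $V$, statement $(*_M)$ gives $LV\in\mathscr Z$. The open subgroup $LV$ is normalized by $U$. It is also normalized by $A$, because $[A,V]\subseteq L$. Hence $AU\in\mathscr Z$ by rule (N). $\square$

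*Proof of Theorem 2.* Almost connected groups are connected-by-compact, and the quotient by an open normal subgroup is discrete. So $\mathscr Y$ satisfies (A), (N) and (U), and $\mathscr Z\subseteq\mathscr Y$.

Conversely, $\mathscr Z$ contains the compact and connected groups by (A). It contains the discrete groups by (N), applied to the trivial subgroup. It remains to show that $\mathscr Z$ is closed under extensions.

Let $N$ be a closed normal subgroup of $G$ with $N,\,G/N\in\mathscr Z$, and let $\pi:G\to G/N$ be the quotient map. We show by induction on open subgroups $Q\le G/N$ that $E=\pi^{-1}(Q)$ lies in $\mathscr Z$. Preimages preserve open normal subgroups and directed unions of open subgroups, so only case (A) needs an argument.

Let $Q$ be almost connected, and choose an almost connected open subgroup $U\le E$. The open subgroup $\pi(U)$ has finite index in $Q$, so $NU$ has finite index in $E$. The normal core $E_1$ of $NU$ in $E$ is therefore open. Since $N\le E_1\le NU$, we have $E_1=N(U\cap E_1)$. Lemma 3 gives $E_1\in\mathscr Z$, and rule (N) gives $E\in\mathscr Z$. $\square$

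## 3. Proof of Theorem 1

**(1)** By [2, Theorem 2(h)], a group $G$ lies in $\mathscr X$ if $G/G^\circ$ does. Compact groups lie in $\mathscr X$, so $\mathscr X$ satisfies (A). It satisfies (N) and (U) by parts (i) and (f) of the same theorem. (The appendix proves all three rules directly.) Hence $\mathscr Y=\mathscr Z\subseteq\mathscr X$.

For the other two parts, let $G\in\mathscr Y=\mathscr Z$ and use induction on open subgroups $B\le G$.

**(2)** Let $\pi:G\to G/N$ be the quotient by a closed normal subgroup. We show that $\pi(B)\in\mathscr Z$. If $B$ is almost connected, then so is $\pi(B)$. Since $\pi$ is an open homomorphism, it preserves open normal subgroups and directed unions of open subgroups. This settles cases (N) and (U).

**(3)** Let $H\le G$ be closed. We show that $H\cap B\in\mathscr Y$. Intersecting with $H$ preserves open normal subgroups and directed unions of open subgroups, which settles cases (N) and (U).

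Let $B$ be almost connected and put $J=H\cap B$. Choose a compact normal subgroup $K$ of $B$ with $B/K$ a Lie group. The map $B\to B/K$ is closed, so $J/(J\cap K)$ is isomorphic to a closed subgroup of $B/K$. It is therefore a Lie group, and so is connected-by-discrete. As $J\cap K$ is compact, $J\in\mathscr Y$. $\square$

## Appendix. The class $\mathscr X$ satisfies (A), (N) and (U)

These facts are due to Caprace and Monod [2]. We include standard arguments for them to show that the citation in Section 3 conceals no difficulty. We use that amenability is preserved by extensions and by directed unions.

Let $H$ be a relatively amenable closed subgroup of $G$. We begin with two observations.

**(i)** *If the image of $H$ in a quotient $G/N$ is closed, then it is relatively amenable in $G/N$.* This holds because every convex compact $G/N$-space is a convex compact $G$-space.

**(ii)** *If $O\le G$ is open, then $H\cap O$ is relatively amenable in $O$.* Let $C$ be a non-empty convex compact $O$-space. The $O$-equivariant maps $f:G\to C$ form a non-empty convex compact subset of $C^G$. The group $G$ acts on it by $(gf)(x)=f(xg)$. This action is jointly continuous, because for fixed $x$ and $g$ near $g_0$ we have $xgg_0^{-1}x^{-1}\in O$ and
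$$f(xg)=(xgg_0^{-1}x^{-1})\,f(xg_0).$$
If $f$ is fixed by $H$, then $f(1)$ is fixed by $H\cap O$.

**Rule (U).** Let $G$ be a directed union of open subgroups $O_i\in\mathscr X$. By (ii), each $H\cap O_i$ is amenable. Hence so is $H$.

**Rule (N).** Let $N\in\mathscr X$ be open and normal in $G$. By (ii), $H\cap N$ is amenable. By (i), $HN/N$ is relatively amenable in the discrete group $G/N$. It is then amenable, by (ii) with $O=HN/N$. Hence $H$ is amenable.

**Rule (A).** Let $G$ be almost connected. By Gleason–Yamabe, (i) and the amenability of compact groups, we may assume that $G$ is a Lie group. By rule (N), we may assume it is connected. Then $G$ has a closed cocompact solvable subgroup $P$: take the preimage of the solvable factor in an Iwasawa decomposition of the adjoint group of $G/\mathrm{Rad}(G)$.

Relative amenability gives an $H$-invariant probability measure $\lambda$ on $G/P$. Choose a Borel section $s:G/P\to G$ with relatively compact image. Since $P$ is amenable, Reiter's condition gives probability measures $\nu_n$ on $P$ with $\|p\nu_n-\nu_n\|\to0$ uniformly for $p$ in compact sets. Define probability measures on $G$ by
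$$\mu_n=\int_{G/P}s(x)\nu_n\,d\lambda(x).$$
For fixed $h\in H$, the elements $s(hx)^{-1}hs(x)$ lie in a compact subset of $P$. By invariance of $\lambda$,
$$\|h\mu_n-\mu_n\|\le\sup_{x\in G/P}\|s(hx)^{-1}hs(x)\nu_n-\nu_n\|\longrightarrow0 .$$
A Borel section of $G\to H\backslash G$ yields an $H$-equivariant Borel map $r:G\to H$. Any weak-$*$ cluster point of the measures $r_*\mu_n$ is an invariant mean on $C_b(H)$. Hence $H$ is amenable. $\square$
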